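\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Green function rigidity in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
X. Chen and Y. Shi conjectured that a closed hypersurface of $\R^{n+1}$ is a round sphere if, at one pole, the Green function of a GJMS operator is the same function of the chordal distance as on the sphere. We prove this for the Paneitz operator in every dimension $n\geq 8$ divisible by four, with no assumption on the Yamabe constant. In the open dimensions $n=10,14,\dots$ we show that two poles suffice. The same holds for the operator of order $2k$ in all even dimensions $n\geq 6k$. Finally, for every even $n$ and every order $2k\leq n$, the conjecture holds near the round sphere.
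\end{abstract}
\maketitle

\section{Introduction}

Let $P_{2k}$ be the GJMS operator of order $2k$ \cite{GJMS}, so that $P_2$ is the conformal Laplacian and $P_4$ is the Paneitz operator. Chen and Shi \cite{CS} observed that on a round sphere in $\R^{n+1}$ its Green function depends in a simple way on the chordal distance.
\begin{itemize}
\item If $2k<n$, then $G(p,q)=c_{n,k}|p-q|^{2k-n}$.
\item If $2k=n$, then $G(p,q)=-c_n\log|p-q|+c$, where $G$ is defined by $P_nG(p,\cdot)=\delta_p-1/\operatorname{Vol}$.
\end{itemize}
For $k=1,2$ they proved that no other closed hypersurface satisfies these formulas for all $p$ and $q$. They expected a single pole to be enough. In even dimensions, which are the subject of this paper, their conjecture reads as follows.

\begin{conjecture}\label{conj}
Let $M^n\subset\R^{n+1}$ be a smooth closed connected embedded hypersurface and let $2k\leq n$. If $G(p,\cdot)$ has the above form for one point $p\in M$, then $M$ is a round sphere.
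\end{conjecture}

The case $k=1$ is known. It is due to Chen--Shi \cite{CS} and Chen--Gan--Shi \cite{CGS} for $n\geq3$, and to Lai--Zhang \cite{LZ} for $n=2$. For the Paneitz operator, Chen--Gan--Shi treated $n\geq 5$, $n\neq 10,14,18,\dots$, assuming that the Yamabe constant of $M$ is positive. They need this assumption for the fourth order positive energy theorem \cite{ALL}. In the excluded dimensions the vanishing of the energy is open. We know of no earlier result for $k\geq3$ in even dimensions.

We shall only use the Green function away from its pole. Call $p\in M$ a \emph{chordal pole} of $P_{2k}$ if, on $M\setminus\{p\}$,
\[
P_{2k}|\cdot-p|^{2k-n}=0\quad(2k<n),\qquad P_n\log|\cdot-p|\ \text{ is constant}\quad(2k=n).
\]
The point $p$ in Conjecture~\ref{conj} is a chordal pole. In all our statements $M$ is a hypersurface as in the conjecture, and no curvature condition is imposed.

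\begin{theorem}\label{T1}
Let $n\geq8$ be divisible by four. If the Paneitz operator of $M$ has a chordal pole, then $M$ is a round sphere.
\end{theorem}

The next theorem covers the dimensions excluded in \cite{CGS}, as well as operators of higher order, at the price of a second pole.

\begin{theorem}\label{T2}
Let $n$ be even. Assume that $k=2$ and $n\geq8$, or that $k\geq3$ and $n\geq6k$. If $P_{2k}$ has two distinct chordal poles on $M$, then $M$ is a round sphere.
\end{theorem}

In this range, Conjecture~\ref{conj} therefore holds whenever $M$ has a symmetry that moves $p$. In particular it holds for all centrally symmetric hypersurfaces. The last theorem applies to every even dimensional case of the conjecture, including the critical one.

\begin{theorem}\label{T3}
Let $n$ be even and $2k\leq n$. There is $\varepsilon>0$ with the following property. If $M=\{(1+f(\theta))\theta:\theta\in\Sph^n\}$ with $\|f\|_{C^{10n}}<\varepsilon$, and $P_{2k}$ has a chordal pole on $M$, then $M$ is a round sphere.
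\end{theorem}

These results do not settle Conjecture~\ref{conj} in full; see Section 5.

The idea of the proof of Theorem~\ref{T1} is to replace the positive energy theorem by the smoothness of $M$ at the pole. As in \cite{CS,CGS}, inversion at $p$ gives a hypersurface with one planar end and zero $Q$-curvature. We first show that this end is the graph of a smooth function $h$ of $y=x/|x|^2$. We then order the Taylor series of $h$ by divisibility by $|y|^2$, instead of by degree. This extends to the whole series a computation made in \cite{CGS} for the leading term, and it forces the series to be rotationally symmetric. Finally, we prove that the hypersurface contains an explicit hypersurface of revolution, which develops a singularity. The last step is a unique continuation argument for an equation that changes type. The plan of proving rotational symmetry and then studying an ODE is that of \cite{LZ}, but no maximum principle is available here.

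Section 2 describes the end and contains the algebraic lemmas. Theorem~\ref{T1} is proved in Section 3, and Theorems~\ref{T2} and~\ref{T3} in Section 4. Section 5 discusses the remaining cases.

\section{Preparations}
\subsection{Basic setup}
Write $n=2N$. Until Section 4.3 we assume $k<N$. Place the chordal pole at the origin. Let $Y$ be the position vector of $M$, $\nu$ the exterior normal and $g$ the induced metric, and put
\[
\beta=|Y|^2,\qquad \eta=\langle Y,\nu\rangle .
\]
Let $\tM$ be the image of $M\setminus\{0\}$ under the inversion $Y\mapsto Y/|Y|^2$. Its induced metric is $\tilde g=\beta^{-2}g$, and $M$ is round if and only if $\tM$ is a hyperplane.

The $Q$-curvature is defined by $P_{2k}1=(N-k)Q_{2k}$. By conformal covariance, the origin is a chordal pole if and only if
\begin{equation}\label{Q0}
Q_{2k}(\tilde g)=0\quad\text{on }\tM .
\end{equation}
We use the following standard fact; see \cite[Corollary 1.5]{B} and \cite[Section 9]{J}. The scalar $Q_{2k}$ is a linear combination of complete contractions, of weight $2k$, of the curvature and its covariant derivatives, and
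\begin{equation}\label{lin}
Q_{2k}=\frac{1}{2(n-1)}(-\Delta_g)^{k-1}R+(\text{terms at least quadratic in the curvature}),
\end{equation}
where $R$ is the scalar curvature.

\subsection{The graph at infinity}
Write points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$, with $T_0M=\{z=0\}$. Put
\[
r=|x|,\qquad y=x/|x|^2,\qquad \rho=|y|^2=r^{-2}.
\]
The first lemma rests on Hadamard's principle that a solution can only have a pole along a characteristic cone \cite{Ha}.

\begin{lemma}\label{Lsmooth}
Outside a compact set, $\tM$ is the graph of a function $u(x)=h(y)$, where $h$ is smooth near $y=0$. The same is true of every translate of $\tM$.
\end{lemma}
\begin{proof}
Near the origin write $Y=(\xi,f(\xi))$ with $f=O(|\xi|^2)$. Since $P_{2k}$ has smooth coefficients and principal part $(-\Delta_g)^k$,
\[
0=\beta^{N+k}P_{2k}\beta^{k-N}=c\,|\nabla\beta|^{2k}+\beta F,\qquad c=(-1)^k\prod_{j=0}^{2k-1}(k-N-j)\neq0,
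\]
with $F$ smooth. As $|\nabla\beta|^2=4(\beta-\eta^2)$, we see that $\beta$ divides $\eta^{2k}$ in the factorial ring $\R[[\xi]]$. The series $\beta$ is irreducible, because its lowest term $|\xi|^2$ is. Hence $\beta$ divides $\eta$, that is,
\[
f-\xi\cdot\nabla f=S\,(|\xi|^2+f^2)\quad\text{for some }S\in\R[[\xi]].
\]
Suppose that $f_j$ is the first homogeneous term of $f$ not divisible by $|\xi|^2$. Modulo $|\xi|^2$, the left side begins with $(1-j)f_j$, while the right side has no term of degree less than $2j$. This is impossible. So $|\xi|^2$ divides the Taylor series of $f$, and by Borel's lemma $f=|\xi|^2f_*$ with $f_*$ smooth. The point $(x,u)=Y/|Y|^2$ then satisfies
\[
y=(1+|\xi|^2f_*^2)\,\xi,\qquad u=\frac{f_*}{1+|\xi|^2f_*^2},
\]
and $\xi\mapsto y$ is a local diffeomorphism. Finally, a translation of $x$ induces a local diffeomorphism of $y$ fixing the origin.
\end{proof}

Unless stated otherwise we translate vertically so that $h(0)=0$.

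Let $D$ and $\Delta$ be the Euclidean derivative and Laplacian in $x$. On any graph $z=u(x)$, with $W=1+|Du|^2$, the inverse metric is $\delta_{ab}-u_au_b/W$, the Christoffel symbols are $u_cu_{ab}/W$, and the curvature tensor is $(u_{ac}u_{bd}-u_{ad}u_{bc})/W$. Thus \eqref{lin} gives
\begin{equation}\label{Qu}
Q_{2k}=\frac1{n-1}(-\Delta)^{k-1}\sigma_2(D^2u)+\cN .
\end{equation}
Here $2\sigma_2(D^2u)=(\Delta u)^2-|D^2u|^2$, and $\cN$ is a finite linear combination of terms
\begin{equation}\label{terms}
W^{-j}\operatorname{contr}(D^{j_1}u\otimes\dots\otimes D^{j_{2\ell}}u),\qquad \ell\geq2,\quad j_1+\dots+j_{2\ell}=2k+2\ell,
\end{equation}
where $j\geq0$, $1\leq j_\alpha\leq 2k$, and $\operatorname{contr}$ is a complete contraction.

The quadratic term has a classical divergence structure (cf.\ \cite{R}), namely $2\sigma_2(D^2u)=D_aD_b(u_au_b)-\Delta|Du|^2$. Hence, when there are no boundary terms,
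\begin{equation}\label{div}
2\int\psi\,\sigma_2(D^2u)=-\int(\Delta\psi\, I-D^2\psi)(Du,Du).
\end{equation}
For radial $\psi$, the eigenvalues of $\Delta\psi\,I-D^2\psi$ are
\begin{equation}\label{eig}
(n-1)\psi'/r\qquad\text{and}\qquad\psi''+(n-2)\psi'/r .
\end{equation}
The remainder $\cN$ contains many derivatives. Since it is quartic, it can still be compared with the right side of \eqref{div}.

\begin{lemma}\label{Lrem}
Let $B=B_\delta(x_0)$ and $\mathcal E_j=\delta^j\sup_B|D^{j+1}u|$. If $\mathcal E_j\leq1$ for $0\leq j\leq5n$, then
\[
|\cN(x_0)|\leq C(n,k)\,\delta^{-2k}\Big(\max_{1\leq j\leq5n}\mathcal E_j\Big)\frac1{|B|}\int_B|Du|^2 .
\]
\end{lemma}
\begin{proof}
By scaling we may take $\delta=1$. Each term \eqref{terms} has a factor with $j_\alpha\geq2$, which we bound by $\max_{j\geq1}\mathcal E_j$. We bound three of the other factors by
\[
\|Du\|_{C^{2k-1}}\leq C\|Du\|_{H^{2k+N}}\leq C\|Du\|_{L^2}^{2/3}\|Du\|_{H^{6k+3N}}^{1/3}\leq C\|Du\|_{L^2}^{2/3},
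\]
and the remaining ones by $1$.
\end{proof}

\subsection{Two algebraic lemmas}
In the variable $y$, with $E=y\cdot\partial_y$, we have
\[
D_a=\rho\,\partial_{y_a}-2y_aE,\qquad \Delta=\rho^2\Delta_y-2(n-2)\rho E,\qquad DF\cdot DF'=\rho^2\,\partial_yF\cdot\partial_yF' .
\]
So \eqref{Qu} becomes an identity in $\R[[y]]$ for the Taylor series of $h$.

\begin{lemma}\label{Lcontr}
Let $F_\alpha\in\R[[y]]$ be divisible by $\rho^{i_\alpha}$, for $1\leq\alpha\leq s$. If $\sum j_\alpha=2J$, then every complete contraction of $D^{j_1}F_1\otimes\dots\otimes D^{j_s}F_s$ is divisible by $\rho^{J+\sum i_\alpha}$.
\end{lemma}
\begin{proof}
Take $s$ copies $y^1,\dots,y^s$ of the variable, and let $I$ be the ideal generated by all products $y^\alpha\cdot y^\gamma$. The contraction is obtained by applying $J$ operators $D^\alpha\cdot D^\gamma$ to $\prod F_\alpha(y^\alpha)\in I^{\sum i_\alpha}$ and restricting to the diagonal. On the diagonal, $I$ becomes the ideal generated by $\rho$. It is thus enough to show that $D^\alpha\cdot D^\gamma$ maps $I^j$ into $I^{j+1}$.

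The derivations $y^\gamma\cdot\partial^\alpha$ preserve $I^j$. The operators $\partial^\alpha\cdot\partial^\gamma$ map $I^j$ into $I^{j-1}$, because $\partial^\alpha F\cdot\partial^\gamma F'\in I$ for any two generators $F,F'$. The claim now follows from the formula for $\Delta$ if $\alpha=\gamma$, and otherwise from
\begin{align*}
D^\alpha\cdot D^\gamma={}&\rho_\alpha\rho_\gamma\,\partial^\alpha\cdot\partial^\gamma-2\rho_\alpha(y^\gamma\cdot\partial^\alpha)E_\gamma\\
&-2\rho_\gamma(y^\alpha\cdot\partial^\gamma)E_\alpha+4(y^\alpha\cdot y^\gamma)E_\alpha E_\gamma .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{Lorder}
Suppose that the Taylor series of $h$ is not zero, and let $\rho^{e-1}$ be the highest power of $\rho$ dividing it. Then
\[
N-k+1\leq2e\leq N .
\]
If $2e=N$, then the series begins with a nonzero multiple of $\rho^{e-1}$.
\end{lemma}
\begin{proof}
Say that $F$ has type $(i,l)$ if $F=\rho^iU$, with $U$ a homogeneous polynomial of degree $l-i$. If $F,F'$ have types $(i,l)$, $(i',l')$, then
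\begin{equation}\label{rules}
\begin{aligned}
\Delta F&\equiv4l(i+1-N)\,\rho F&&\pmod{\rho^{i+2}},\\
DF\cdot DF'&\equiv2(il'+i'l)\,\rho FF'&&\pmod{\rho^{i+i'+2}}.
\end{aligned}
\end{equation}

Put $i=e-1$. Let $U$ be the first homogeneous term of $h/\rho^i$ not divisible by $\rho$, and let $d$ be its degree. Then $F=\rho^iU$ has type $(i,l)$ with $l=i+d$, and $l\geq1$ because $h(0)=0$. We insert \eqref{rules} into
\begin{equation}\label{bochner}
2\sigma_2(D^2F)=(\Delta F)^2-\tfrac12\Delta|DF|^2+DF\cdot D\Delta F .
\end{equation}
With $b=i+1-N$, the three terms contribute
\[
16l^2b^2,\qquad-8il(2l+1)(2i+2-N),\qquad 8lb(2il+i+l)
\]
times $\rho^2F^2$. Their sum gives
\[
\sigma_2(D^2F)\equiv4l\,\Gamma\,\rho^2F^2\pmod{\rho^{2i+3}},\qquad\Gamma=l(n-1)(N-2e)+ed .
\]
This is the coefficient found in \cite[Section 2]{CGS}. Using \eqref{rules} again, we get, modulo $\rho^{2i+k+2}$,
\begin{equation}\label{coef}
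\Delta^{k-1}\sigma_2(D^2F)\equiv4^kl\,\Gamma\prod_{j=0}^{k-2}(2l+2+j)(2e+1+j-N)\cdot\rho^{2i+k+1}U^2 .
\end{equation}

By Lemma~\ref{Lcontr}, each term \eqref{terms} is divisible by $\rho^{2\ell i+k+\ell}$, hence by $\rho^{2i+k+2}$. By the same lemma, the class of $\Delta^{k-1}\sigma_2(D^2u)$ modulo $\rho^{2i+k+2}$ depends only on $h$ modulo $\rho^{i+1}$. We may therefore discard the terms of $h$ of lower degree than $F$, and then \eqref{coef} is the part of lowest degree of this class. It vanishes by \eqref{Q0}. Since $\rho$ is prime, it does not divide $U^2$. So either $\Gamma=0$ or $N-k+1\leq2e\leq N-1$.

If $2e<N$, then $\Gamma>0$. If $2e>N$, then $(n-1)(2e-N)>e$, and $d\leq l$ gives $\Gamma<0$. Thus $\Gamma=0$ only when $2e=N$ and $d=0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

A function on the end is called \emph{flat} if it and all its derivatives are $O(r^{-j})$ for every $j$. Theorem~\ref{T1} follows at once from Propositions~\ref{Prad} and~\ref{Pnone} below.

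\medskip
{\bf 1. Contact of infinite order with a sphere}

\begin{proposition}\label{Pflat}
Let $k<N$. If the Taylor series of $h$ is zero, then $\tM$ is a hyperplane.
\end{proposition}
\begin{proof}
Suppose that $\tM$ contains the graph of a flat function $u$ over $\{r\geq r_1\}$, where $r_1>0$, and set
\[
\epsilon=\max_{0\leq j\leq5n}\ \sup_{r\geq r_1}r^j|D^{j+1}u| .
\]
We claim that $u=0$ if $\epsilon\leq\epsilon_0(n,k)$.

Let $\omega=(r-r_1)_+$ and $\psi=\omega^3$. Let $\phi$ be the radial solution of $\Delta^{k-1}\phi=\psi$ that vanishes for $r\leq r_1$. Integrating the radial Laplacian $k-1$ times gives $0\leq\phi\leq\omega^{2k+1}$. We multiply \eqref{Qu} by $\phi$ and integrate. By \eqref{Q0}, \eqref{div} and \eqref{eig},
\[
\int\frac{\omega^2}{r}|Du|^2\leq C\int\omega^{2k+1}|\cN| .
\]
Apply Lemma~\ref{Lrem} on the ball $B(x)=B_{\omega(x)/2}(x)$. There $\mathcal E_j\leq\epsilon(\omega/r)^j$, so
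\[
\omega^{2k+1}|\cN|\leq C\epsilon\,\frac{\omega^2}{r}\,\frac1{|B(x)|}\int_{B(x)}|Du|^2\quad\text{at }x .
\]
On $B(x)$, both $\omega$ and $r$ are comparable to their values at $x$. Fubini's theorem therefore gives
\[
\int\frac{\omega^2}{r}|Du|^2\leq C\epsilon\int\frac{\omega^2}{r}|Du|^2,
\]
and the claim follows.

The claim applies for large $r_1$. Let $r_0$ be the infimum of the radii $r_1$ with $\{r\geq r_1,\ z=0\}\subset\tM$, and suppose $r_0>0$. Near the sphere $\{r=r_0,\ z=0\}$, the hypersurface $\tM$ is the graph of a smooth function vanishing for $r\geq r_0$. The claim then applies with $r_1$ slightly less than $r_0$, a contradiction. So $\tM$ contains a hyperplane, and equals it by connectedness.
\end{proof}

\medskip
{\bf 2. Rotational symmetry of the Taylor series}

\begin{proposition}\label{Prad}
Let $k=2$, and let $N\geq4$ be even. After a translation of $\tM$, the Taylor series of $h$ is radial.
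\end{proposition}
\begin{proof}
We may assume that the series is not zero. Since $N$ is even, Lemma~\ref{Lorder} gives $2e=N$. Hence
\[
u=c\,r^{2-N}+r^{-N}x_0\cdot x+O(r^{-N}),\qquad c\neq0,\quad x_0\in\R^n .
\]
A horizontal translation removes the second term. By Lemma~\ref{Lorder}, the new series is again divisible by $\rho^{N/2-1}$.

Suppose that the series is not radial, and let $j\geq N$ be the degree of its first nonradial term. The part of this term with zero spherical mean has the form
\[
u_1=r^{-j}\sum_{d\geq1}H_d(x/r),
\]
where $H_d$ is a spherical harmonic of degree $d$. The divisibility means that $H_d=0$ unless $j\geq N-2+d$. Put $u_0=cr^{2-N}$. The nonradial part of lowest degree in \eqref{Qu} gives
\begin{equation}\label{linz}
\Delta\big[(\Delta u_0\,I-D^2u_0)\cdot D^2u_1\big]=0 .
\end{equation}
Up to the factor $c(2-N)r^{-N}$, the matrix $\Delta u_0\,I-D^2u_0$ has the radial eigenvalue $n-1$ and the tangential eigenvalue $N-1$. So the bracket in \eqref{linz} is a nonzero multiple of $r^{-N-j-2}\sum\gamma_dH_d$, where
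\begin{align*}
\gamma_d&=(n-1)j(j+2-N)-(N-1)d(d+n-2)\\
&\geq(n-1)d(d+N-2)-(N-1)d(d+n-2)=Nd(d-1).
\end{align*}
The inequality is strict for $d=1$, because $j\geq N$. Thus $\gamma_d>0$ whenever $H_d\neq0$. Moreover $r^{-N-j-2}H_d$ is not harmonic, because $N+j+2>n-2+d$. This contradicts \eqref{linz}.
\end{proof}

\medskip
{\bf 3. The hypersurfaces of revolution}

\begin{proposition}\label{Pnone}
Let $k=2$ and $N\geq4$. If the Taylor series of $h$ is radial, then $\tM$ is a hyperplane.
\end{proposition}

The proof occupies this step and the next. By Proposition~\ref{Pflat}, it suffices to assume that the series is not zero and to reach a contradiction.

For real numbers $a,b$ put
\[
v=1+ae^{(4-n)t}+be^{(2-n)t},\qquad\Lambda=e^tv^{2/(n-4)} .
\]
As a function on $\R^n$ with radius $e^t$, $v$ is biharmonic. So the metric $g_0=\Lambda^2(dt^2+g_{\Sph^{n-1}})$ has $Q_4=0$. It is induced on the hypersurface of revolution
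\[
\Sigma=\{(\Lambda(t)\theta,z(t))\},\qquad\Lambda'=\Lambda\cos\alpha,\quad z'=\Lambda\sin\alpha,\quad0<\alpha<\pi,
\]
provided that
\begin{equation}\label{zeta}
\tan^2\frac\alpha2=\zeta:=\frac{-v'}{(n-4)v+v'}=\frac{(n-4)ae^{(4-n)t}+(n-2)be^{(2-n)t}}{(n-4)-2be^{(2-n)t}} .
\end{equation}
We assume that $a>0$, or that $a=0<b$. We take $t$ in the largest interval $(t_0,\infty)$ on which the numerator and the denominator in \eqref{zeta} are positive. On it $v>1$, and $\Sigma$ is embedded since $z'>0$. The principal curvatures are $\kappa_1=\sin\alpha/\Lambda$, with multiplicity $n-1$, and $\kappa_0=\alpha'/\Lambda$. Their ratio is $\kappa_0/\kappa_1=\zeta'/(2\zeta)$.

\begin{lemma}\label{Lasym}
For suitable $a,b$, after a vertical translation and possibly a reflection, the end of $\tM$ is the normal graph of a flat function over the end of $\Sigma$.
\end{lemma}
\begin{proof}
Let $\bar u$ be the spherical mean of $u$. Then $u-\bar u$ is flat, so the graph of $\bar u$ has flat $Q_4$. Its metric is $r^2(dt^2+g_{\Sph^{n-1}})$, where $dt=\sqrt{1+\bar u'^2}\,dr/r$ and $t-\log r\to0$. The function $\bar v=(re^{-t})^{(n-4)/2}$ tends to $1$, and its bilaplacian in the radius $e^t$ is flat. Solving this Euler equation, we find that $\bar v-v$ is flat for some $a,b$.

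The slope angle $\bar\alpha$ of the graph is given by \eqref{zeta} with $\bar v$ in place of $v$. It is asymptotic to a nonzero multiple of a power of $r$, because the series of $h$ is not zero. Hence $\zeta>0$ for large $t$, which gives $a>0$ or $a=0<b$. It also follows that $|\bar\alpha|-\alpha$ is flat. Integrating $z'=\Lambda\sin\alpha$ completes the proof.
\end{proof}

\begin{lemma}\label{Lsing}
$\Sigma$ is not contained in $\tM$.
\end{lemma}
\begin{proof}
If $b\neq0$, then $t_0$ is finite, and $\zeta$ has a simple pole ($b>0$) or a simple zero ($b<0$) at $t_0$. So $|\alpha'|\to\infty$ as $t\to t_0$, while $\Lambda$ stays bounded. Thus $\kappa_0$ is unbounded, whereas $\tM$ has bounded curvature.

If $b=0$, then $t_0=-\infty$ and $\Lambda\to\infty$ as $t\to\pm\infty$. So $\Sigma$ has two sheets over every large $x$, whereas $\tM$ has one.
\end{proof}

The type of the equation near $\Sigma$ is governed by the function $q=(n-2+\kappa_0/\kappa_1)/(n-1)$. From \eqref{zeta},
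\[
(n-1)q=N-\frac{(n-2)b}{(n-4)ae^{2t}+(n-2)b}-\frac{(n-2)b}{(n-4)e^{(n-2)t}-2b} .
\]
If $b\leq0$, then $q>0$. If $b>0$, then $q'>0$. In both cases \emph{every zero of $q$ is simple}, and $q$ has a positive limit as $t\to\infty$.

\medskip
{\bf 4. Unique continuation}

We shall show that $\Sigma\subset\tM$, contradicting Lemma~\ref{Lsing}. The tool is a Carleman estimate, obtained by the usual method of convexified weights \cite[Chapter 28]{Ho}. The subscript $S$ refers to $\Sph^{n-1}$.

\begin{lemma}\label{Lcarl}
Let $L=\partial_s^2+V(s)\Delta_S+b_0(s)\partial_s+c_0(s)$. Assume that for large $s$ the function $V$ has no zero, that $V'/V=-j+O(e^{-s})$ for some $j\geq0$, and that $b_0,c_0$ are constant up to $O(e^{-s})$. Fix $\sigma\in\R$ and put $\varphi=\tau(s+e^{-s/2})+\sigma s$. Then there are $s_1$ and $C$ such that, for all large $\tau$,
\[
\tau\int e^{2\varphi-s/2}\big(F^2+F_s^2+|V||\nabla_SF|^2\big)\leq C\int e^{2\varphi}(LF)^2 .
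\]
Here $F$ is any smooth function supported in $[s_1,\infty)\times\Sph^{n-1}$ which decays, with its derivatives, faster than every exponential.
\end{lemma}
\begin{proof}
The $O(e^{-s})$ parts of $b_0$ and $c_0$ can be absorbed for large $\tau$. A constant $b_0$ is removed by conjugating with $e^{b_0s/2}$, which only changes $c_0$ and $\sigma$. Expanding in spherical harmonics, we may assume $LF=F''-\mu VF+c_0F$, with $c_0$ constant and $\mu\geq0$ arbitrary. For large $s$ and $\tau$ we have $\tau/2\leq\varphi'\leq2\tau$.

Suppose $V<0$. Integration by parts gives
\[
-\int e^{2\varphi}F'(F''+\mu|V|F)\geq\frac\tau4\int e^{2\varphi}\big(F'^2+\mu|V|F^2\big).
\]
Together with Hardy's inequality $\tau^2\int e^{2\varphi}F^2\leq C\int e^{2\varphi}F'^2$, this proves the estimate.

Suppose $V>0$. Put $Z=e^\varphi F$. Then $e^\varphi LF=L_1Z+L_2Z$, where
\[
L_1=\partial_s^2+\varphi'^2-\mu V+c_0,\qquad L_2=-2\varphi'\partial_s-\varphi'' .
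\]
Therefore
\begin{align*}
\int e^{2\varphi}(LF)^2&\geq\int2L_1Z\cdot L_2Z-L_1Z\cdot\varphi''Z-\tfrac14(\varphi''Z)^2\\
&=\int5\varphi''Z'^2+\big(3\varphi'^2\varphi''-\tfrac32\varphi^{(4)}-\tfrac14\varphi''^2-c_0\varphi''\big)Z^2\\
&\qquad+\mu\int(\varphi''V-2\varphi'V')Z^2 .
\end{align*}
We have $\varphi''=\frac\tau4e^{-s/2}$ and $V'\leq Ce^{-s}V$. So for large $s_1$ and $\tau$ the right side is at least $C^{-1}\int\varphi''(Z'^2+\tau^2Z^2+\mu VZ^2)$, which proves the estimate.
\end{proof}

\begin{lemma}\label{Luc}
Let $t_*\in(t_0,\infty]$. Suppose that, for $t<t_*$ near $t_*$, $\tM$ contains the normal graph over $\Sigma$ of a function $w(t,\theta)$ which vanishes to infinite order at $t_*$ (is flat, if $t_*=\infty$). Then $w=0$ near $t_*$.
\end{lemma}
\begin{proof}
If $t_*=\infty$, put $s=t$ and $\lambda=1$. Otherwise put $s=-\log(t_*-t)$ and $\lambda=e^{-s}$. In both cases $\partial_s=\lambda\partial_t$, and $w$ decays with its derivatives faster than every exponential of $s$. Let $|w|_2$ be the sum of the norms of the derivatives of $w$ of order at most two in $(t,\theta)$.

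We first write \eqref{Q0} as a second order system. Let $R$ and $R_0$ be the scalar curvatures of the graph and of $\Sigma$, and let $A_0$ be the shape operator of $\Sigma$. For the appropriate orientation, the linear part of $R-R_0$ is
\[
-2\big((\operatorname{tr}A_0)I-A_0\big)\cdot(\nabla^2w+wA_0^2).
\]
Hence $\Psi=-\Lambda^2(R-R_0)/(2(n-1)\kappa_1)$ satisfies
\begin{equation}\label{sys1}
w_{tt}+q\Delta_Sw+b_1w_t+c_1w=\Psi+E_1 ,
\end{equation}
where $b_1,c_1$ depend only on $t$. The error $E_1$ is at least quadratic in the $2$-jet of $w$, and its coefficients grow at most exponentially. The decay of $w$ thus gives
\[
|E_1|+|\nabla_SE_1|\leq Ce^{-3s}|w|_2 .
\]

The equation $Q_4=0$ reads $\Delta_{\tilde g}R=\mathcal F(\mathrm{Ric})$, where $\mathcal F$ is a fixed combination of $R^2$ and $|\mathrm{Ric}|^2$. Subtracting the same equation on $\Sigma$, we get
\[
\Delta_{g_0}(R-R_0)=(\Delta_{g_0}-\Delta_{\tilde g})R+\mathcal F(\mathrm{Ric})-\mathcal F(\mathrm{Ric}_0).
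\]
By the Gauss equation the right side is $O(|w|_2)$. In terms of $\Psi$,
\begin{equation}\label{sys2}
\Psi_{tt}+\Delta_S\Psi+b_2\Psi_t+c_2\Psi=E_2 ,
\end{equation}
where $b_2,c_2$ depend only on $t$, and $|E_2|\leq C|w|_2$ if $t_*<\infty$.

At infinity we need more. Let $m=N-1$ if $a>0$, and $m=N$ if $a=0$. The functions $e^{-t}\Lambda$, $e^{mt}\kappa_0$ and $e^{mt}\kappa_1$ are analytic in $e^{-t}$ and nonzero at $e^{-t}=0$. So $q,b_1,c_1,b_2,c_2$ are constant up to $O(e^{-t})$, and $q'=O(e^{-t})$. The Ricci tensors, as well as $R$ and its derivatives in $(t,\theta)$, are $O(e^{-2mt})$. Measured with $g_0$, the difference $\tilde g-g_0$ and its first derivatives in $(t,\theta)$ are $O(e^{-mt}|w|_2)$, and $\mathrm{Ric}-\mathrm{Ric}_0=O(e^{-(m+2)t}|w|_2)$. It follows that $|E_2|\leq Ce^{(2-2m)t}|w|_2$.

In both cases, then,
\[
\lambda^2|E_2|\leq Ce^{-s/2}\lambda^{3/2}|w|_2 .
\]
After multiplication by $\lambda^2$, the operators in \eqref{sys1} and \eqref{sys2} satisfy the hypotheses of Lemma~\ref{Lcarl}, with $V=\lambda^2q$ and $V=\lambda^2$ respectively. Since the zeros of $q$ are simple, $|\lambda^2q|^{1/2}\geq C^{-1}\lambda^{3/2}$ for large $s$.

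Fix a large $s_2$, and a cutoff $\chi(s)$ equal to $0$ for $s\leq s_2-1$ and to $1$ for $s\geq s_2$. Let $\varphi=\tau(s+e^{-s/2})$ and $\|F\|^2=\int_{s\geq s_2}e^{2\varphi}F^2$. Put
\[
\mathcal W=e^{-s/4}\lambda^{3/2}|w|_2,\qquad\Theta=|\Psi|+\lambda|\nabla_S\Psi| .
\]
Below, $C$ is independent of $\tau$ and $s_2$, and $C'$ is independent of $\tau$. Lemma~\ref{Lcarl}, applied to $\chi\Psi$ with $\sigma=1/4$, gives
\[
\tau^{1/2}\|\Theta\|\leq C\|\mathcal W\|+C'e^{\varphi(s_2)} .
\]
Next we apply it to $(1-\Delta_S)^{1/2}\chi w$ with $\sigma=0$. This controls all the derivatives in $\mathcal W$ except $w_{tt}$, which we recover from \eqref{sys1}. Since $e^{-3s}|w|_2\leq e^{-s}\mathcal W$, we obtain
\[
\|\mathcal W\|\leq C\|\Theta\|+Ce^{-s_2}\|\mathcal W\|+C'e^{\varphi(s_2)} .
\]
For $s_2$ and $\tau$ large, the two inequalities give $\|\mathcal W\|\leq C'e^{\varphi(s_2)}$. Letting $\tau\to\infty$, we conclude that $w=0$ for $s>s_2$.
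\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{Pnone}]
By Lemmas~\ref{Lasym} and~\ref{Luc}, $\tM$ contains $\Sigma\cap\{t\geq t_1\}$ for large $t_1$. Let $t_*$ be the infimum of such $t_1$, and suppose $t_*>t_0$. Near the sphere $\Sigma\cap\{t=t_*\}$, the hypersurface $\tM$ is the normal graph of a smooth function vanishing for $t\geq t_*$. Lemma~\ref{Luc} then contradicts the choice of $t_*$. So $\Sigma\subset\tM$, contrary to Lemma~\ref{Lsing}.
\end{proof}

This completes the proof of Theorem~\ref{T1}.

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}

\subsection{Two poles}
By Theorem~\ref{T1}, we may assume that $N\geq3k$, or that $k=2$ and $N=5$. Invert at the first pole, and translate $\tM$ so that the image of the second pole is the origin. The end of $\tM$ is now the graph of
\[
u=\kappa/2+h(y),\qquad h(0)=0,
\]
for some $\kappa\in\R$. Suppose that $M$ is not round. By Proposition~\ref{Pflat}, $h$ has a first nonzero homogeneous term $h_j$. By Lemma~\ref{Lorder}, the series $\rho h$ is divisible by $\rho^e$, where $2e\geq N-k+1$.

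Invert $\tM$ at the origin. The resulting hypersurface $M'$ is similar to the inversion of $M$ at the second pole, so $Q_{2k}=0$ on $M'$. Near the origin, $M'$ is parametrized by $(y,\rho u)/(1+\rho u^2)$. It is therefore the graph of a function
\[
f(y)=f_\kappa(y)+\rho h_j+O(|y|^{j+3}),
\]
where the graph of $f_\kappa$ is a sphere of curvature $\kappa$, or a hyperplane if $\kappa=0$.

\smallskip
\emph{Case 1: $\kappa=0$.} Write $F=\rho h_j=\rho^iU$, where $\rho$ does not divide $U$. Then $i\geq e$, and so $2i-2\geq k-1$. The lowest term of \eqref{Qu} for $M'$ gives $\Delta_y^{k-1}\sigma_2(\partial_y^2F)=0$. For derivatives in $y$, the rules \eqref{rules} are replaced by
\[
\Delta_yF\equiv4i(l+N-1)\rho^{-1}F,\qquad\partial_yF\cdot\partial_yF'\equiv2(il'+i'l)\rho^{-1}FF',
\]
modulo $\rho^i$ and $\rho^{i+i'}$ respectively. With $l=i+\deg U$ and $B=l+N-1$, the identity \eqref{bochner} gives, modulo $\rho^{2i-1}$,
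\[
\sigma_2(\partial_y^2F)\equiv4i\big[i\big(2B^2-B-2l(l-1)\big)+l(l-1)\big]\rho^{2i-2}U^2 .
\]
The coefficient is positive because $B\geq l\geq1$. As $2i-2\geq k-1$, each of the $k-1$ Laplacians lowers the power of $\rho$ by one and multiplies the coefficient by a positive number. So $\Delta_y^{k-1}\sigma_2(\partial_y^2F)\neq0$, a contradiction.

\smallskip
\emph{Case 2: $\kappa\neq0$ and $N\geq3k$.} Here $j+2\geq2e>2k$, so $f$ and $f_\kappa$ have the same $2k$-jet at the origin. Hence $Q_{2k}$ vanishes at a point of a round sphere. This is impossible, since on that sphere
\[
P_{2k}1=\kappa^{2k}\prod_{i=1}^k(N+i-1)(N-i)\neq0 .
\]

\smallskip
\emph{Case 3: $\kappa\neq0$, $k=2$ and $N=5$.} Now $e=2$. By Proposition~\ref{Pnone}, the series of $h$ is not radial. Take its first nonradial term, subtract the spherical mean, and multiply by $\rho$. The resulting polynomial $F\neq0$ is divisible by $\rho^2$, and it is the nonradial part of lowest degree of $f$.

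Since $\partial_y^2f(0)=\kappa I$, formula \eqref{Qu} shows that the nonradial part of lowest degree of $Q_4$ on $M'$ is $-\kappa\Delta_y^2F$. So $\Delta_y^2F=0$. By the first rule in Case 1, a nonzero biharmonic polynomial cannot be divisible by $\rho^2$. This contradiction proves Theorem~\ref{T2}. \qed

\subsection{Near the sphere: $2k<n$}
Put $\langle x\rangle=(1+r^2)^{1/2}$, and compare $M$ with the unit sphere tangent to it at the pole on the interior side. Near the pole, the $j$th derivatives of the two graph functions differ by $O(\varepsilon|\xi|^{2-j})$ for $j\leq5n+1$. Rescaling dyadic annuli and inverting, we see that $\tM$ is an entire graph with
\[
\langle x\rangle^j|D^{j+1}u|\leq C\varepsilon\qquad(0\leq j\leq5n).
\]
By Lemma~\ref{Lorder}, the Taylor series of $h$ has no term of degree less than $N-k-1$. Hence
\begin{equation}\label{decay}
D^ju=O(r^{k+1-N-j})\qquad(j\geq1).
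\end{equation}

Let $\gamma=2k-\frac32$ and $\psi_0=\langle x\rangle^{-\gamma}$. Since $0<\gamma<n-3$, \eqref{eig} gives
\[
\Delta\psi_0\,I-D^2\psi_0\leq-\gamma(n-3-\gamma)\langle x\rangle^{-\gamma-2}I .
\]
For $1\leq j\leq k-1$, let $\psi_j$ be the decaying radial solution of $-\Delta\psi_j=\psi_{j-1}$. Then $|\psi_j|+r|\psi_j'|\leq C\langle x\rangle^{2j-\gamma}$. Multiply \eqref{Qu} by $\psi_{k-1}$ and integrate by parts. By \eqref{decay}, all the integrals converge and the boundary terms are $O(r^{-1/2})$. Using \eqref{div}, and then Lemma~\ref{Lrem} on the balls $B_{\langle x\rangle/2}(x)$ together with Fubini's theorem, we obtain
\[
\int\langle x\rangle^{-2k-\frac12}|Du|^2\leq C\int\langle x\rangle^{-\frac12}|\cN|\leq C\varepsilon\int\langle x\rangle^{-2k-\frac12}|Du|^2 .
\]
So $u$ is constant when $\varepsilon$ is small.

\subsection{Near the sphere: $2k=n$}
By the implicit function theorem, after a small translation and dilation we may assume that $f$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, and that $\|f\|_{C^{8n}}\leq C\varepsilon$. Put $\beta=|Y-p|^2$ and $\eta=\langle Y-p,\nu\rangle$, and let $Q$ and $\widetilde Q$ be the critical $Q$-curvatures of $g$ and of $\tilde g=\beta^{-2}g$. The transformation law is $\beta^{-n}\widetilde Q=Q-P_n\log\beta$. Since $p$ is a chordal pole,
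\begin{equation}\label{crit}
\widetilde Q=\beta^n(Q-c)\quad\text{for some constant }c .
\end{equation}

Let $A$ be the shape operator of $M$. Up to sign, that of $\tM$ is $\widetilde A=\beta A-2\eta I$. This tensor is smooth on all of $M$, and it vanishes when $f=0$. Hence $\|\widetilde A\|_{C^{3n-2}}\leq C\|f\|_{C^{3n}}$.

By the Gauss equation, $\widetilde Q$ is a polynomial, at least quadratic, in $\widetilde A$ and its $\tilde g$-covariant derivatives of order at most $n-2$. In corresponding orthonormal frames, the $\tilde g$-derivative of a tensor $T$ has the form $\beta\nabla T+\nabla\beta*T$. Consequently
\[
\|\widetilde Q\|_{C^{2n}(M)}\leq C\|f\|_{C^{3n}}^2 .
\]
By \eqref{crit}, $\widetilde Q=O(|Y-p|^{2n})$. Taylor's formula at $p$ then gives $|Q-c|\leq C\|f\|_{C^{3n}}^2$ on $M$.

On the other hand, $g=(1+f)^2g_{\Sph^n}+df\otimes df$, so
\[
Q=(n-1)!+(P_n^{\Sph^n}-n!)f+O(\|f\|^2_{C^{n+1}}).
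\]
On spherical harmonics of degree $d\geq2$, the eigenvalue of $P_n^{\Sph^n}$ is $(d+n-1)!/(d-1)!\geq(n+1)!$; see \cite{B}. We multiply by $f$, integrate and interpolate, to get
\[
\|f\|_{L^2}\leq C\|f\|_{C^{3n}}^2\leq C\|f\|_{H^{4n}}^2\leq C\|f\|_{L^2}\|f\|_{H^{8n}}\leq C\varepsilon\|f\|_{L^2}.
\]
So $f=0$ when $\varepsilon$ is small, and Theorem~\ref{T3} is proved. \qed

\section{Further discussion}
We close with two remarks.

First, the global part of Section 3 cannot be omitted. Take $a=0<b$ if $N\geq4$ is even, and $a>0$ if $N\geq5$ is odd. By \eqref{zeta}, the height of $\Sigma$ is then an analytic function of $\rho$ near infinity. Inverting its end gives an analytic piece of hypersurface through the origin which is not spherical and on which $P_4|Y|^{4-n}=0$. Thus no argument confined to a neighborhood of the pole can prove Theorem~\ref{T1}.

Second, Lemma~\ref{Lorder} shows where the method stops. If $N-k+1\leq2e\leq N-1$, the product in \eqref{coef} vanishes, and that formula places no restriction on $U$. Such an integer $e$ exists when $k=2$ and $n\equiv2\pmod4$, and whenever $k\geq3$. In these cases we cannot show that the Taylor series is radial. Apart from the case $n=6$, $k=2$ with positive Yamabe constant treated in \cite{CGS}, Conjecture~\ref{conj} remains open there for a single pole on a hypersurface far from the sphere. For the Paneitz operator in the dimensions $n=10,14,\dots$, our results show that a counterexample would have exactly one chordal pole. Its Taylor series at that pole would not be rotationally symmetric, and $M$ would stay a definite distance from the round spheres.

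\end{document}
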